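\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\def \FF {{\cal F}}
\def \KK {{\cal K}}
\def \NN {{\cal N}}
\def \RR {{\cal R}}
\def \CCC {\mathbb{C}}
\def \HHH {\mathbb{H}}
\def \KKK {\mathbb{K}}
\def \RRR {\mathbb{R}}
\def \TR {\mathrm{Tr}}
\def \dG {{\mathrm d}\Gamma}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title{Sharp bounds on the error of the time-dependent Hartree-Fock approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error of the time-dependent Hartree-Fock (TDHF)
approximation for fermions with a bounded two-particle interaction $V$, started
from a Slater determinant or from a Gibbs state of noninteracting fermions. Let
$N$ be the mean particle number and $\tau=\hbar/(2N\|V\|)$. At all times, the
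trace norm error in the single-particle density is at most a universal constant
times $\min\{N,\sinh^2(t/2\tau)\}$. This bound is attained, up to a constant, for
every integer $N\ge2$ and every $t$. We obtain matching bounds for the higher
reduced densities as well. For Slater determinants in the semiclassical mean
field regime, we reduce the known error $O(N^{1/6})$ to $O(1)$, the order
predicted by Benedikter, Porta and Schlein.
\end{abstract}

\section{Introduction}

The time-dependent Hartree-Fock (TDHF) equation, which goes back to Dirac
\cite{Dirac}, replaces the linear dynamics of many interacting fermions by a
nonlinear equation for one single-particle operator. This article asks how large
the resulting error can be.

Let $L$ be a self-adjoint operator on a separable Hilbert space $\HHH$. Let $V$
be a bounded Hermitian operator on $\HHH\otimes\HHH$ commuting with the
transposition $U$ of the two factors. The Hamiltonian acts on states of $n$
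fermions as
\begin{equation}\label{Ham}
 \sum_{j=1}^n L_j+\sum_{1\le i<j\le n}V_{ij}.
\end{equation}
The reduced number densities of the evolving state satisfy
$i\hbar\dot\NN_1=[L,\NN_1]+[V,\NN_2]_{:1}$, where the subscript denotes the
partial trace over the second particle. The TDHF approximation to $\NN_1(t)$ is
the solution of
\begin{equation}\label{TDHF}
 i\hbar\dot F=[L,F]+[V,F^{\otimes2}(1-U)]_{:1},\qquad F(0)=\NN_1(0).
\end{equation}
This problem has a unique global mild solution \cite{Bove}. Put
\[
 N=\TR\,F(0),\qquad \tau=\frac{\hbar}{2N\|V\|}.
\]
For Slater determinants and for Gibbs states of noninteracting fermions, Bardos,
Golse, Gottlieb and Mauser \cite{BGGM} proved that
\begin{equation}\label{old}
 \|\NN_1(t)-F(t)\|_1\le\frac32\Big(\frac t{\tau-t}\Big)^2\qquad(t<\tau).
\end{equation}
For later times they proved, extending \cite{BGGM1}, that the relative error
vanishes in the mean field limit, but they gave no rate.

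Subsequent work has reached singular potentials and other scalings. Fr\"ohlich
and Knowles \cite{FK} treated the Coulomb potential. Petrat and Pickl \cite{PP}
and Bach et al.\ \cite{Bach} controlled the number of particles outside the TDHF
orbitals, which leads to an error of order $\sqrt N$ in the normalization of
(\ref{old}). In the semiclassical mean field regime, Benedikter, Porta and Schlein
\cite{BPS} obtained the order $N^{1/6}$ for Slater determinants and remarked that
the optimal bound should be of order one. The order $N^{1/6}$ was extended to a
magnetic field in \cite{BBMN}, and the order $\sqrt N$ was proved for mixed states
in \cite{BJPSS}. For bosons and for distinguishable particles, errors of order one
are known at all times \cite{CLS,PPS}. Those theorems require nearly factorized
initial states, a condition that antisymmetry rules out. To our knowledge, no
trace norm bound for fermions that is uniform in $N$ was known beyond the time
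$\tau$.

We are going to prove that, under the hypotheses of (\ref{old}) and no others,
\[
 \|\NN_1(t)-F(t)\|_1\le C\min\Big\{N,\ \sinh^2\frac t{2\tau}\Big\}
 \qquad\hbox{for all }t\ge0,
\]
with a universal constant $C$. This is Theorem~\ref{upper}, which also covers the
higher reduced densities. Theorem~\ref{lower} shows that only the constants can be
improved. Thus the time up to which the TDHF approximation is guaranteed to be
accurate is $\tau\log N$, with prefactor exactly one. Theorem~\ref{semi} reaches
much longer times when the interaction nearly commutes with $F(t)$, and it proves
the order one bound predicted in \cite{BPS} for Slater determinants.

These results have limits. The interaction is bounded throughout. We do not
optimize the constants or their dependence on the order of the reduced density.
Theorem~\ref{semi} does not cover mixed states, and we prove no lower bound in its
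regime.

We use several known ideas. Counting excitations with a weight comes from
\cite{Pickl,PP}, and the particle-hole description of the fluctuations from
\cite{BPS}. The representation of Araki and Wyss \cite{AW} was applied to TDHF in
\cite{BJPSS}. Proposition~\ref{holes} is inspired by Christiansen's estimates
for cubic fermionic operators \cite{Chr}. Deriving an error of order one from
bounds on correlations is the strategy of \cite{PPS}. Our extremal example is the
model of Lipkin, Meshkov and Glick \cite{LMG}.

Section~\ref{notation} fixes the notation. Section~\ref{doubled} rewrites the
dynamics on a doubled Fock space, and Section~\ref{growth} bounds the
correlations that it creates. Section~\ref{accuracy} states and proves the three
theorems. The proofs of three propositions are deferred to the appendix.

\section{Definitions and notation}\label{notation}

The operator, trace and Hilbert-Schmidt norms are written $\|\cdot\|$,
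$\|\cdot\|_1$ and $\|\cdot\|_2$. The letters $C$ and $c$ denote positive universal
constants that may change from line to line. With a subscript, they depend on that
subscript only. We write $A_m$ for the projector onto the antisymmetric subspace
of $\HHH^{\otimes m}$, and $\dG(B)$ for the second quantization of $B$. For any
rectangular matrix $W$ and any vectors $y_J$ in a Hilbert space,
\begin{equation}\label{CS}
 \sum_I\Big\|\sum_JW_{I,J}\,y_J\Big\|^2\le\|W\|^2\sum_J\|y_J\|^2 .
\end{equation}

\subsection{Reduced density operators}

Fix an orthonormal basis $\{e_j\}$ of $\HHH$, with annihilation operators $a_j$.
For a multi-index $J=(j_1,\dots,j_m)$ of length $|J|=m$, put
$e_J=e_{j_1}\otimes\cdots\otimes e_{j_m}$, $a_J=a_{j_m}\cdots a_{j_1}$ and
$a_J^*=(a_J)^*$. Juxtaposition of multi-indices means concatenation. An
{\it $m$-body operator} is a bounded operator $W=A_mWA_m$. Its matrix
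$W_{I,J}=\langle e_I,We_J\rangle$ is antisymmetric in $I$ and in $J$. The reduced
number density $\NN_m$ of a state $D$ is the $m$-body operator such that
\[
 \TR(W\NN_m)=\sum_{I,J}W_{I,J}\,\TR(Da_I^*a_J)
\]
for all $m$-body operators $W$. We compare $\NN_m(t)$ with
$\FF_m(t)=m!\,F(t)^{\otimes m}A_m$ and write
\[
 \Delta_m(t)=\NN_m(t)-\FF_m(t).
\]

For trace class $T$, define the mean field
$\Sigma(T)=2\big(A_2VA_2(1\otimes T)\big)_{:1}$. Equation (\ref{TDHF}) then reads
$i\hbar\dot F=[L+\Sigma(F),F]$. Since
$\|A_2(x\otimes y)\|\le\|x\|\|y\|/\sqrt2$, the singular value decomposition of
$T$ gives
\begin{equation}\label{Sigma}
 \|\Sigma(T)\|\le\|V\|\,\|T\|_1 .
\end{equation}

\subsection{Gibbs equilibrium states}

Let $0\le F(0)\le1$ be any trace class operator. Choose the $e_j$ to be its
eigenvectors, with eigenvalues $f_j$, and put $f_J=f_{j_1}\cdots f_{j_m}$. Our
initial state $G$ is the one in which the modes $e_j$ are occupied independently,
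with probabilities $f_j$. These are the gauge-invariant quasifree states with
finite mean particle number. They include the Slater determinants and the Gibbs
states of noninteracting fermions. For such initial states $\Delta_m(0)=0$ and
\begin{equation}\label{trivial}
 \|\NN_m(t)\|_1\le N^m,\qquad\|\FF_m(t)\|_1\le N^m .
\end{equation}
We use the following consequence of \cite[Theorem~5.1 and Lemma~5.1]{BGGM}.

\begin{proposition}[\cite{BGGM}]\label{short}
If $t\le\tau/2$, then $\|\Delta_1(t)\|_1\le6(t/\tau)^2$ and
$\|\Delta_m(t)\|_1\le C_mN^{m-1}t/\tau$ for every $m$.
\end{proposition}

\section{The dynamics on a doubled Fock space}\label{doubled}

In this section and the next we assume that
\begin{equation}\label{normal}
 \dim\HHH<\infty,\quad\hbar=1,\quad V=A_2VA_2,\quad\|V\|\le1,\quad N\ge1 .
\end{equation}
The proof of Theorem~\ref{upper} will explain why this suffices.

Let $u_t$ be the unitary propagator of $L+\Sigma(F(t))$, so that
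$F(t)=u_tF(0)u_t^*$. Apply $u_t^*$ to every particle. In this {\it moving frame}
the norms $\|\Delta_m(t)\|_1$ are unchanged, and the TDHF solution is the constant
$F=F(0)$. The interaction becomes $(u_t^*)^{\otimes2}Vu_t^{\otimes2}$. We still
denote it by $V$ and its mean field by $\Sigma$, although both now depend on time.
The many-particle dynamics is generated by
\begin{equation}\label{gen}
 \tfrac12\sum_{I,J}V_{I,J}\,a_I^*a_J-\dG(\Sigma(F)).
\end{equation}

Let $\beta_j,\gamma_j$ be the annihilation operators of the Fock space over
$\HHH\oplus\HHH$, with vacuum $\Omega$. Following \cite{AW}, put
\[
 b_j=\sqrt{1-f_j}\,\beta_j,\qquad c_j=\sqrt{f_j}\,\gamma_j,\qquad a_j=b_j+c_j^* .
\]
These $a_j$ obey the canonical anticommutation relations, and their vacuum
expectations are those of $G$. Colons will denote normal ordering with respect to
$\Omega$. For an $m$-body operator $W$, Wick's theorem gives
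\begin{equation}\label{Wick}
 \sum_{I,J}W_{I,J}\,a_I^*a_J=\sum_{r=0}^m\binom mr^2(m-r)!
 \sum_{|I|=|J|=r}\ \sum_{|K|=m-r}f_KW_{IK,JK}\,\wick{a_I^*a_J}.
\end{equation}
In particular, (\ref{gen}) differs by a scalar from
\[
 H(t)=\tfrac12\sum_{I,J}V_{I,J}\,\wick{a_I^*a_J}.
\]
Expectations at time $t$ are therefore given by
$\langle\,\cdot\,\rangle=\langle\Psi(t),\,\cdot\,\Psi(t)\rangle$, where
$i\dot\Psi=H(t)\Psi$ and $\Psi(0)=\Omega$.

Define $r$-body operators $\RR_r(t)$ by
$\TR(W\RR_r)=\sum W_{I,J}\langle\wick{a_I^*a_J}\rangle$. Then $\RR_1=\Delta_1$,
and (\ref{Wick}) says that
\begin{equation}\label{expand}
 \Delta_m=\sum_{r=1}^m\binom mr^2(m-r)!\;A_m\big(\RR_r\otimes F^{\otimes(m-r)}\big)A_m .
\end{equation}
From (\ref{gen}) we have $i\dot\NN_1=[V,\NN_2]_{:1}-[\Sigma(F),\NN_1]$. Inserting
(\ref{expand}) with $m=2$ yields
\begin{equation}\label{linear}
 i\dot\Delta_1=[\Sigma(\Delta_1),F]+[V,\RR_2]_{:1}.
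\end{equation}

Let $\KKK_n$ be the subspace on which
$\sum\beta_j^*\beta_j=\sum\gamma_j^*\gamma_j=n$. The operators
$\wick{a_I^*a_J}$ with $|I|=|J|$ preserve $\bigoplus_n\KKK_n$, so $\Psi(t)$ stays
in this space. There we define the {\it number of excitations} $\KK$ to be $n$ on
$\KKK_n$, and we put $\KK_+=\KK+1$. We have $\sum c_jc_j^*\le N$ and
$\sum c_j^*c_j\le N$. Hence, for a unit vector $\Phi\in\KKK_n$,
\begin{equation}\label{basic}
 \sum_{|I|=p,\,|J|=q}\|c_J^*b_I\Phi\|^2\le n^pN^q,\qquad
 \sum_{|J|=q}\|c_J\Phi\|^2\le\min(n,N)^q .
\end{equation}
One type of term needs a finer estimate, which is proved in the appendix.

\begin{proposition}\label{holes}
Let $W$ be an $r$-body operator with $r\ge2$ and $\|W\|\le1$. Put
\[
 T_i=\sum_{|I|=r-1,\ |J|=r}W_{iI,J}\,c_J^*c_I .
\]
For a unit vector $\Phi\in\KKK_n$ we have
$\sum_i\|T_i\Phi\|^2\le C_rN^{2r-2}n$. If $r=2$, we also have
$\sum_i\|T_i\Phi\|^2\le2N^2+5Nn^2$.
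\end{proposition}

\section{The growth of correlations}\label{growth}

The next proposition, proved in the appendix, is used for all three theorems.

\begin{proposition}\label{hop}
Let $\KK$ be an operator whose spectrum is a finite set of nonnegative integers.
Let $i\dot\Psi=H(t)\Psi$, where $H(t)$ is bounded, Hermitian and strongly
continuous, and changes $\KK$ by at most $2$. For $r=1,2$, suppose that its block
from $\KK=n$ to $\KK=n+r$ has norm at most $\rho_r(n)$. Given a positive
nondecreasing function $\varphi$, put
\[
 w_r(n)=\rho_r(n)\,\frac{\varphi(n+r)-\varphi(n)}{\sqrt{\varphi(n)\varphi(n+r)}}
\]
for $n\ge0$, and $w_r(n)=0$ for $n<0$. If
$\sum_{r=1}^2\big(w_r(n)+w_r(n-r)\big)\le\kappa$ for all $n$, then
$\langle\varphi(\KK)\rangle_t\le e^{\kappa t}\langle\varphi(\KK)\rangle_0$.
\end{proposition}

To obtain the exact growth rate, we choose a weight that grows just slowly enough
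to absorb the terms of $H(t)$ that change $\KK$ by one.

\begin{proposition}\label{rate}
Under (\ref{normal}), $\langle\min(\KK_+,N)\rangle\le Ce^{2Nt}$.
\end{proposition}

\noindent{\bf Proof}: Write $z=n+1$ and $\theta(z)=z^{-1/2}+(z/N)^{1/2}$. The part
of $H(t)$ that raises $\KK$ by two is $\frac12\sum V_{I,J}b_I^*c_J^*$, up to sign.
We have $\sum_{|I|=2}b_I^*b_I\le(n+1)(n+2)$ on $\KKK_{n+2}$. By (\ref{CS}) and
(\ref{basic}) we may therefore take $\rho_2(n)=\frac N2(z+\frac12)$.

By the antisymmetry of $V$, the part that raises $\KK$ by one consists, up to
signs, of
\[
 \sum V_{ij,kl}\,b_i^*b_j^*c_l^*b_k\qquad\hbox{and}\qquad\sum_ib_i^*T_i,
\]
where $T_i$ is as in Proposition~\ref{holes} with $W=V$. On $\KKK_n$ these have
norms at most $\sqrt N z^{3/2}$ and $\sqrt z\,(2N^2+5Nn^2)^{1/2}$. So we may take
$\rho_1(n)=4Nz\,\theta(z)$.

Let $v(z)=z(1+15\theta(z))$, which is increasing, and let
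\[
 \varphi(n)=\exp\int_1^{n+1}\frac{dy}{v(y)},\qquad
 \eta(z)=\frac{\theta(z)}{1+15\theta(z)} .
\]
The number $x=\log(\varphi(n+r)/\varphi(n))$ is at most $r/v(z)\le r/z$. Moreover
$w_r(n)=2\rho_r(n)\sinh(x/2)\le\rho_r(n)\,x(1+x^2/4)$. As $1/z\le\theta(z)$, this
gives
\[
 w_2(n)\le N\,\frac{(1+\frac1{2z})(1+z^{-2})}{1+15\theta(z)}\le N(1-13\eta(z)),
 \qquad w_1(n)\le5N\eta(z).
\]
In particular $w_2(n-2)\le N$. For $z\ge2$ we have
$\theta(z-1)\le\sqrt2\,\theta(z)$, so $\eta(z-1)\le\sqrt2\,\eta(z)$. Since
$5+5\sqrt2<13$, Proposition~\ref{hop} applies with $\kappa=2N$, and
$\langle\varphi(\KK)\rangle\le e^{2Nt}$. Finally, $1/v(y)\ge(1-15\theta(y))/y$ and
$\int_1^N\theta(y)\,dy/y\le4$. Hence $\varphi(n)\ge e^{-60}\min(n+1,N)$.
\hfill$\square$

\medskip
For a Slater determinant $\KK\le N$, but this fails for mixed states.
Conservation of the particle number provides a substitute, proved in the appendix.

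\begin{proposition}\label{moments}
Under (\ref{normal}), for every real $p\ge1$,
\[
 \langle\KK_+^p\rangle\le C_pN^{p-1}\langle\min(\KK_+,N)\rangle\le C_pN^{p-1}e^{2Nt}.
\]
\end{proposition}

We can now bound the correlations.

\begin{proposition}\label{corr}
Under (\ref{normal}), $\|\RR_r(t)\|_1\le C_rN^{r-1}e^{2Nt}$ for every $r\ge2$.
\end{proposition}

\noindent{\bf Proof}: Let $W$ be an $r$-body operator with $\|W\|\le1$.
Substitute $a=b+c^*$ and use antisymmetry. Then $\TR(W\RR_r)$ is a signed sum of
$4^r$ expectations of operators of the form
\[
 Q=\sum W_{II',JJ'}\;b_I^*\,\wick{c_{I'}c_{J'}^*}\,b_J,\qquad|I|=p,\quad|J|=q .
\]

Suppose that $p+q\ge2$. By Wick's theorem, $\wick{c_{I'}c_{J'}^*}$ is a signed sum
of at most $C_r$ ordinary products $c_{I''}c^*_{J''}$, multiplied by contractions.
Making $s$ contractions replaces $W$ by a weighted partial trace of norm at most
$N^s$, and leaves $2r-p-q-2s$ factors $c$ or $c^*$. By (\ref{CS}) and
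(\ref{basic}), $Q$ maps $\KKK_n$ to $\KKK_{n+p-q}$ with norm at most
$C_rN^{r-(p+q)/2}(n+1)^{(p+q)/2}$. Proposition~\ref{moments} gives
\[
 |\langle Q\rangle|\le C_rN^{r-(p+q)/2}\big\langle\KK_+^{(p+q)/2}\big\rangle
 \le C_rN^{r-1}e^{2Nt}.
\]

If $p=q=0$, then $\langle Q\rangle=\pm\sum W_{I,J}\langle c_J\Psi,c_I\Psi\rangle$.
The transpose of $W$ has norm at most one, so
$|\langle Q\rangle|\le N^{r-1}\langle\KK\rangle$. If $p=1$ and $q=0$, then
$\langle Q\rangle=\pm\sum_i\langle b_i\Psi,T_i\Psi\rangle$, and
Proposition~\ref{holes} gives $|\langle Q\rangle|\le C_rN^{r-1}\langle\KK\rangle$.
The case $p=0$, $q=1$ follows by taking adjoints. In these three cases we conclude
by Proposition~\ref{moments}, which gives $\langle\KK\rangle\le Ce^{2Nt}$.
\hfill$\square$

\section{Accuracy of the TDHF approximation}\label{accuracy}

We return to the general setting of Section~\ref{notation}. The three theorems
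are stated and discussed first, and their proofs follow.

\begin{theorem}\label{upper}
Let $L$ be self-adjoint, let $V$ be bounded, and let the initial state be any
gauge-invariant quasifree state with mean particle number $N<\infty$. For all
$t\ge0$,
\begin{eqnarray}
 \|\NN_1(t)-F(t)\|_1&\le&C\min\big\{N,\ \sinh^2(t/2\tau)\big\},\label{main1}\\
 \|\NN_m(t)-\FF_m(t)\|_1&\le&C_mN^{m-1}\min\big\{N,\ e^{t/\tau}-1\big\}
 \qquad(m\ge2).\label{mainm}
\end{eqnarray}
\end{theorem}

\begin{theorem}\label{lower}
Let $m\ge1$ and $N\ge\max(2,m)$ be integers, and let $t,\tau>0$. There are an
interaction with $\|V\|\le\hbar/(2N\tau)$ and an $N$-particle Slater determinant,
with $\HHH=\CCC^{2N}$ and $L=0$, for which (\ref{main1}) (if $m=1$) or
(\ref{mainm}) (if $m\ge2$) holds at time $t$ in the reverse direction, with a
constant $c_m>0$.
\end{theorem}

The upper bounds increase with $\|V\|$, so these two theorems determine the
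worst-case error up to constants. As $N\to\infty$, the worst-case relative error
$N^{-m}\|\Delta_m(t)\|_1$ tends to zero if and only if
\[
 t/\tau-\log N\longrightarrow-\infty .
\]
In the mean field limit, $V$ is replaced by $\lambda V$, with $\lambda\to0$ and
$\lambda N$ bounded. Theorem~\ref{upper} then shows that the relative error is
$O(\lambda)$ on bounded time intervals. This supplies the rate in
\cite[Theorem~5.2]{BGGM}.

Longer times can be reached if the interaction nearly commutes with the TDHF
solution. In that case $N$ may be replaced in the time scale by the size $M$ of
the commutators.

\begin{theorem}\label{semi}
Let $\HHH=L^2(\RRR^d)$, and let $L$ be self-adjoint. Let $V$ be multiplication by
$\int e^{ik\cdot(x-y)}\mu(dk)$, where $\mu$ is a real even measure with
\[
 \|V\|_*=\int(1+|k|)^2\,|\mu|(dk)<\infty .
\]
Let the initial state be an $N$-particle Slater determinant. Suppose that
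$M\ge\sqrt N$ and that
\begin{equation}\label{comm}
 \big\|[e^{ik\cdot x},F(s)]\big\|_1\le M(1+|k|)\qquad(k\in\RRR^d,\ 0\le s\le t).
\end{equation}
Then $\|\NN_1(t)-F(t)\|_1\le\exp\big(CM\|V\|_*\,t/\hbar\big)-1$.
\end{theorem}

The regime of \cite{BPS} is $d=3$, $\hbar=N^{-1/3}$, $L=-\hbar^2\Delta$ and
$V=N^{-1}V_0(x-y)$. Here $V_0\in L^1$ is fixed, real and even, with
$\|V_0\|_*<\infty$. The initial projector is assumed to satisfy
\[
 \big\|[e^{ik\cdot x},F(0)]\big\|_1\le K_0N\hbar(1+|k|),\qquad
 \big\|[\hbar\nabla,F(0)]\big\|_1\le K_0N\hbar .
\]
By \cite[Proposition~3.4]{BPS}, (\ref{comm}) then holds with
$M=K_1N\hbar\,e^{K_2t}$, where $K_1\ge1$ and $K_2\ge0$ depend only on $K_0$ and
$V_0$. Since $N\hbar=N^{2/3}\ge\sqrt N$, Theorem~\ref{semi} gives
\[
 \|\NN_1(t)-F(t)\|_1\le\exp\big(CK_1\|V_0\|_*\,t\,e^{K_2t}\big)-1
\]
for all $N$ and $t$. This removes the factor $N^{1/6}$ from the bound of
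\cite[Theorem~2.1]{BPS} for Slater determinants, under the same hypotheses.

Theorem~\ref{upper} will follow from Proposition~\ref{corr} and a lemma on the
linear equation (\ref{linear}). A direct application of (\ref{Sigma}) to that
equation would give the growth rate $2N$, and hence an extra factor $t/\tau$ in
the theorem. A cancellation halves the rate.

\begin{lemma}\label{stab}
Assume (\ref{normal}). Let $\delta(t)$ be a Hermitian solution of
$i\dot\delta=[\Sigma(\delta),F]+Q(t)$ with $\delta(0)=0$, and put
$\epsilon(t)=\int_0^t\|Q(s)\|_1ds$. Then
\[
 \|\delta(t)\|_1\le\epsilon(t)+2N\int_0^te^{N(t-s)}\epsilon(s)\,ds .
\]
\end{lemma}

\noindent{\bf Proof}: Put $Y(t)=\int_0^t\Sigma(\delta(s))\,ds$, which is Hermitian,
and $Z=YF^{1/2}$. Then $\delta=\delta_0-iYF+iFY$ with $\|\delta_0\|_1\le\epsilon$.
Also $\|YF\|_1=\|FY\|_1\le\sqrt N\|Z\|_2$, and
\[
 \tfrac12\tfrac d{dt}\|Z\|_2^2=\mathrm{Re}\,\TR\big(FY\,\Sigma(\delta)\big).
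\]
The number $\TR(FY\,\Sigma(YF))=2\,\TR(V(FY\otimes YF))$ is real, because $V$ is
Hermitian and commutes with $U$. So the term $-iYF$ in $\delta$ contributes
nothing. Applying (\ref{Sigma}) to the other two terms, we get
\[
 \tfrac12\tfrac d{dt}\|Z\|_2^2\le N\|Z\|_2^2+\sqrt N\,\epsilon\,\|Z\|_2 .
\]
Thus $\|Z(t)\|_2\le\sqrt N\int_0^te^{N(t-s)}\epsilon(s)ds$. The lemma follows from
$\|\delta\|_1\le\epsilon+2\sqrt N\|Z\|_2$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{upper}}\quad
In view of (\ref{trivial}) and Proposition~\ref{short}, it suffices to prove that
\begin{equation}\label{goal}
 \|\Delta_m(t)\|_1\le C_mN^{m-1}e^{t/\tau}\qquad(m\ge1,\ t\ge0).
\end{equation}
For $N<1$ this follows from (\ref{trivial}). Rescaling time, we may assume
$\hbar=\|V\|=1$, so that $t/\tau=2Nt$. Replacing $V$ by $A_2VA_2$ changes neither
dynamics and preserves the bound $\|V\|\le1$.

If $\dim\HHH<\infty$, we are now in the setting (\ref{normal}). By
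Proposition~\ref{corr}, the source term in (\ref{linear}) has trace norm at most
$CNe^{2Nt}$. Lemma~\ref{stab} applies with $\epsilon(t)\le Ce^{2Nt}$ and gives
$\|\Delta_1(t)\|_1\le Ce^{2Nt}$. For $m\ge2$, (\ref{goal}) follows from this
bound, (\ref{expand}) and Proposition~\ref{corr}.

In general, let $P_n$ project onto the span of $e_1,\dots,e_n$, and let
$L^R=L\,1_{|L|\le R}$. Replace $L$, $V$ and $F(0)$ by $P_nL^RP_n$,
$P_n^{\otimes2}VP_n^{\otimes2}$ and $P_nF(0)P_n$. This increases neither $N$ nor
$\|V\|$. Now let $n\to\infty$ and then $R\to\infty$. The initial states converge
in trace norm. The interactions converge strongly, and so do the free propagators,
locally uniformly in time. By the Dyson series, the interacting propagators
converge strongly on each sector of fixed particle number. The sum over sectors
that defines $\NN_m(t)$ has uniformly small tails, by (\ref{trivial}) for $m+1$.
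Hence $\NN_m(t)$ converges in trace norm. So does $F(t)$, by Gronwall's inequality
for the integral form of (\ref{TDHF}). Thus (\ref{goal}) passes to the limit.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{lower}}\quad
Choose units with $\hbar=1$ and $\tau=1/(2N)$, and put $s=t/\tau=2Nt$. On
$\HHH=\CCC^N\otimes\CCC^2$ define
\[
 p=1\otimes|0\rangle\langle0|,\qquad\sigma=1\otimes|1\rangle\langle0|,\qquad
 V=\sigma\otimes\sigma+\sigma^*\otimes\sigma^* .
\]
Then $\|V\|=1$. Start from the Slater determinant $\psi_0$ with $F(0)=p$. We have
\[
 \big(V\,p^{\otimes2}(1-U)\big)_{:1}=\TR(\sigma)\,\sigma-\sigma^2=0,
\]
so $F(t)=p$ for all $t$.

Let $S=\dG(\sigma)$ and $\KK=\dG(1-p)$. The Hamiltonian is
$H=\frac12(S^2+S^{*2})$. The normalized vectors $\psi_n\propto S^n\psi_0$, for
$0\le n\le N$, span a representation of spin $N/2$. They satisfy
$\KK\psi_n=n\psi_n$ and
\[
 S^2\psi_n=\sqrt{h_n}\,\psi_{n+2},\qquad h_n=(n+1)(n+2)(N-n)(N-n-1).
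\]
Apply Proposition~\ref{hop} with $\rho_1=0$, $\rho_2(n)=\frac N2(n+\frac32)$ and
$\varphi(n)=(n+2)^2$. Here $w_2\le2N$, so $\langle(\KK+2)^2\rangle\le4e^{2s}$, and
$\langle\KK^2\rangle\le4(e^{2s}-1)$.

Put $x=\langle\KK\rangle$. Computing the double commutator with $H$ gives
$\ddot x=\langle h_\KK-h_{\KK-2}\rangle$, where
\begin{eqnarray*}
 h_n-h_{n-2}&=&2N(N-1)+4(N^2-N+1)n-12Nn^2+8n^3\\
 &\ge&N^2+4N^2n-16Nn^2 .
\end{eqnarray*}
With primes denoting derivatives in $s$, we obtain
\[
 x''-x\ge\frac14-\frac{16}N(e^{2s}-1),\qquad x(0)=x'(0)=0 .
\]
Since $x'(s)=\int_0^s\cosh(s-y)\,(x''-x)(y)\,dy$, it follows that
\[
 x'(s)\ge\frac14\sinh s-\frac{16}N(e^s-1)^2\ge\frac1{16}(e^s-1)
\]
for $s\le s_N=\log(1+N/256)$. In this range, integration gives
$x(s)\ge\frac1{16}(\cosh s-1)=\frac18\sinh^2(s/2)$.

Now $\|\Delta_1\|_1\ge\TR((1-p)\Delta_1)=x$. Also
$i\dot\NN_1=[V,\Delta_2]_{:1}$, so $\|\Delta_2\|_1\ge\dot x/2=Nx'$. For $m>2$, the
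partial trace of $\Delta_m$ down to two particles equals
$\frac{(N-2)!}{(N-m)!}\Delta_2$. Hence
$\|\Delta_m\|_1\ge c_mN^{m-2}\|\Delta_2\|_1$. This proves the theorem when
$s\le s_N$. If $s>s_N$, multiply $V$ by $s_N/s$, and note that $e^{s_N}-1$ and
$\sinh^2(s_N/2)$ are both at least $cN$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{semi}}\quad
Rescale time so that $\hbar=\|V\|_*=1$, and write $\omega_k=1+|k|$. We work on the
$N$-particle space, in the moving frame of Section~\ref{doubled}. Put
\[
 p=F(0),\qquad E_k(s)=u_s^*e^{ik\cdot x}u_s,\qquad X(s)=\int E_k\,p\,E_{-k}\,\mu(dk).
\]
Then $\|X\|\le1$. By (\ref{comm}), $\|[E_k(s),p]\|_1\le M\omega_k$ and
$\|[X,p]\|_1\le2M$. For bounded $B$, let $\xi(B)=\dG(B)-\TR(Bp)$, so that
$\langle\xi(B)\rangle=\TR(B\Delta_1)$. The mean field is
$\int\TR(pE_{-k})E_k\,\mu(dk)-X$. Up to a scalar, the generator (\ref{gen}) is
therefore the bounded operator
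\[
 H(s)=\tfrac12\int\xi(E_k)\xi(E_{-k})\,\mu(dk)+\xi(X).
\]
Since $[\xi(B),\xi(B')]=\xi([B,B'])+\TR(p[B,B'])$ and $\mu$ is even,
\begin{eqnarray}
 [\xi(B),H]&=&\int\TR(p[B,E_l])\,\xi(E_{-l})\,\mu(dl)
 +\tfrac12\int\big\{\xi([B,E_l]),\xi(E_{-l})\big\}\,\mu(dl)\nonumber\\
 &&+\ \xi([B,X])+\TR(p[B,X]),\label{four}
\end{eqnarray}
where the braces denote the anticommutator. By cyclicity, $|\TR(p[B,B'])|$ is
bounded both by $\|B\|\,\|[B',p]\|_1$ and by $\|B'\|\,\|[B,p]\|_1$.

\smallskip
{\it Step 1: moments.} Let $\KK=\dG(1-p)$. Split $\xi(B)=\xi_0+\xi_++\xi_-$, with
$\xi_+=\dG((1-p)Bp)$ and $\xi_-=\dG(pB(1-p))$. The operators $\xi_\pm$ change
$\KK$ by $\pm1$, and $\xi_0$ preserves it. Where $\KK=n$, there are $n$ particles
outside the range of $p$ and $n$ holes inside it. On that subspace
\begin{equation}\label{xi}
 \|\xi_0\|\le2n\|B\|,\qquad
 \|\xi_\pm\|\le\min\big\{\|[B,p]\|_1,\ \sqrt{n+1}\,\|[B,p]\|_2\big\}.
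\end{equation}
The second bound follows from the singular value decompositions of $(1-p)Bp$ and
$pB(1-p)$.

Note that $\|[E_k,p]\|_2^2\le2M\omega_k$. Use the Hilbert-Schmidt bound in
(\ref{xi}) for the products $\xi_+\xi_+$ in $H(s)$, and the trace norm bound for
the terms that raise $\KK$ by one. This shows that Proposition~\ref{hop} applies
with $\rho_1=\rho_2=CM(n+1)$. Taking $\varphi(n)=(n+1)^3$ gives
$\langle(\KK+1)^3\rangle\le e^{CMs}$. With $\nu(B)=\|B\|+\|[B,p]\|_2$, it follows
from (\ref{xi}) that
\begin{equation}\label{prod}
 \big|\langle\xi(B_1)\cdots\xi(B_j)\rangle\big|\le Ce^{CMs}\,\nu(B_1)\cdots\nu(B_j)
 \qquad(j\le3).
\end{equation}
We have $\nu(E_k)\le C\sqrt{M\omega_k}$ and $\nu(X)\le C\sqrt M$. The Jacobi
identity gives $\nu([B,B'])\le2\|B\|\nu(B')+2\|B'\|\nu(B)$. For an arbitrary
bounded $O$ we only know that $\nu(O)\le3\sqrt N\|O\|\le3M\|O\|$.

\smallskip
{\it Step 2: the two-point function.} Define
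\[
 g(s)=\sup\big\{\omega_k^{-1}\,|\langle\xi(O)\xi(E_k(s))\rangle_s|\ :\
 \|O\|\le1,\ k\in\RRR^d\big\}.
\]
This function is bounded and lower semicontinuous. Taking adjoints shows that the
opposite order of the two factors has the same supremum. We claim that
$g(s)\le CMe^{CMs}$.

Fix $s_1\le t$, $k$ and $O$ with $\|O\|\le1$, and keep $B=E_k(s_1)$ fixed. At time
zero,
\[
 |\langle\xi(O)\xi(B)\rangle_0|=|\TR(pO(1-p)Bp)|\le M\omega_k .
\]
For $s\le s_1$,
\[
 i\tfrac d{ds}\langle\xi(O)\xi(B)\rangle
 =\big\langle[\xi(O),H]\,\xi(B)\big\rangle+\big\langle\xi(O)\,[\xi(B),H]\big\rangle .
\]
Insert (\ref{four}) and apply (\ref{prod}). Apart from a factor $Ce^{CMs}$, the
four terms in the first expectation are bounded by
\[
 M^2\sqrt{\omega_k}\int\omega_l^{3/2}|\mu|(dl),\quad
 M^2\sqrt{\omega_k}\int\omega_l^{1/2}|\mu|(dl),\quad
 M^{3/2}\sqrt{\omega_k},\quad M^{3/2}\sqrt{\omega_k}.
\]
Apart from the same factor, the last three terms in the second expectation are
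bounded by
\[
 M^2\int\sqrt{(\omega_k+\omega_l)\omega_l}\;|\mu|(dl),\qquad
 M^{3/2}\sqrt{\omega_k},\qquad M^2 .
\]
Each of these seven quantities is at most $2M^2\omega_k$. For the remaining term
we use the definition of $g$ in place of (\ref{prod}):
\[
 \int|\TR(p[B,E_l])|\;|\langle\xi(O)\xi(E_{-l})\rangle|\;|\mu|(dl)\le M\omega_k\,g(s).
\]
Integrate, divide by $\omega_k$ and take the supremum. This yields
\[
 g(s_1)\le M+\int_0^{s_1}\big(Mg(s)+CM^2e^{CMs}\big)\,ds,
\]
and Gronwall's inequality proves the claim.

\smallskip
{\it Step 3: the error.} For $\|O\|\le1$, the expectation of (\ref{four}) gives
\[
 \big|\tfrac d{ds}\TR(O\Delta_1)\big|\le M\|\Delta_1\|_1+2g(s)+2\|\Delta_1\|_1+2M .
\]
Therefore
$\|\Delta_1(s_1)\|_1\le\int_0^{s_1}\big(3M\|\Delta_1(s)\|_1+CMe^{CMs}\big)ds$ for
all $s_1\le t$. By Gronwall's inequality,
$\|\Delta_1(t)\|_1\le CMt\,e^{CMt}\le e^{2CMt}-1$. \hfill$\square$

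\section{Appendix: the proofs of Propositions~\ref{holes}, \ref{hop},
and \ref{moments}}

\subsection{Proof of Proposition~\ref{holes}}

We have
\[
 \sum_i\|T_i\Phi\|^2=\sum\overline{W_{iI,J}}\,W_{iI',J'}\,
 \langle c_I\Phi,\ c_Jc_{J'}^*\,c_{I'}\Phi\rangle .
\]
Put $c_Jc_{J'}^*$ in normal order. There are $\binom rs^2s!$ terms with $s$
contractions. By the antisymmetry of $W$, each of them equals, up to sign,
\[
 \Theta_s=\sum_{|K|=s}f_K\sum_{i,I,I'}\big\langle x^K_{iI',I},\,x^K_{iI,I'}\big\rangle,
 \qquad x^K_{iI',I}=\sum_{|J|=r-s}\overline{W_{iI',KJ}}\;c_Jc_I\Phi .
\]
The two families in this inner product differ only by the exchange of $I$ and
$I'$. So the inner sum is at most $\sum\|x^K_{iI',I}\|^2$ in absolute value. For
fixed $K$, the matrix $\overline{W_{iI',KJ}}$, with rows $(i,I')$ and columns $J$,
has norm at most one. By (\ref{CS}) and (\ref{basic}),
\[
 |\Theta_s|\le N^s\sum_{|I|=r-1,\ |J|=r-s}\|c_Jc_I\Phi\|^2
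 \le N^s\min(n,N)^{2r-1-s}.
\]
As $2r-1-s\ge1$, this is at most $N^{2r-2}n$, which proves the first assertion.

Now let $r=2$. The last display gives $|\Theta_0|\le Nn^2$ and
$|\Theta_1|\le Nn^2$. The anticommutation relations imply
$\|\sum z_jc_j\|^2\le\sum|z_j|^2$, so
\[
 \Theta_2=\sum_Kf_K\sum_i\Big\|\sum_jW_{ij,K}\,c_j\Phi\Big\|^2
 \le\sum_Kf_K\sum_{i,j}|W_{ij,K}|^2\le N^2 .
\]
The multiplicities of $\Theta_0,\Theta_1,\Theta_2$ are $1,4,2$, and the second
assertion follows.

\subsection{Proof of Proposition~\ref{hop}}

Let $\Psi_n$ be the component of $\Psi$ with $\KK=n$, and put
$y_n=\sqrt{\varphi(n)}\,\|\Psi_n\|$. The diagonal blocks of $H$ commute with
$\varphi(\KK)$. Hence
\begin{eqnarray*}
 \tfrac d{dt}\langle\varphi(\KK)\rangle
 &\le&2\sum_{r,n}\rho_r(n)\big(\varphi(n+r)-\varphi(n)\big)\|\Psi_n\|\,\|\Psi_{n+r}\|\\
 &\le&\sum_{r,n}w_r(n)\,(y_n^2+y_{n+r}^2)\ \le\ \kappa\sum_ny_n^2
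 \ =\ \kappa\langle\varphi(\KK)\rangle .
\end{eqnarray*}

\subsection{Proof of Proposition~\ref{moments}}

The particle number $\widehat N=\sum a_j^*a_j$ commutes with $H(t)$. Its
distribution at time $t$ is therefore that of a sum of independent Bernoulli
variables with total mean $N\ge1$. For every integer $r\ge1$, the standard moment
bound for such sums gives $\|(\widehat N-N)^r\Psi\|\le C_rN^{r/2}$.

On the other hand, $\widehat N-N=\KK_++B$ on $\bigoplus\KKK_n$, where
\[
 B=-1-\sum_jf_j(\beta_j^*\beta_j+\gamma_j^*\gamma_j)+\sum_j(b_j^*c_j^*+c_jb_j).
\]
This operator changes $\KK$ by at most one. On $\KKK_n$ the first sum is at most
$2\min(n,N)$. Together with (\ref{basic}), this shows that $B$ has norm at most
$C\sqrt{N(n+1)}$ there. Expanding $(\KK_++B)^r$, we find
\begin{equation}\label{absorb}
 \|\KK_+^r\Psi\|\le C_rN^{r/2}+C_r\sum_{s=1}^rN^{s/2}\,\big\|\KK_+^{r-s/2}\Psi\big\| .
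\end{equation}
Let $\Lambda\ge1$. Treating the cases $\KK_+>\Lambda N$ and $\KK_+\le\Lambda N$
separately gives
\[
 N^{s/2}\KK_+^{r-s/2}\le\Lambda^{-1/2}\KK_+^r+\Lambda^rN^{r-1/2}\min(\KK_+,N)^{1/2}.
\]
Choose $\Lambda$ large, depending only on $r$, so that the first term can be
absorbed into the left side of (\ref{absorb}). Since $N^{r/2}\le N^{r-1/2}$ and
$\min(\KK_+,N)\ge1$, we obtain
\[
 \langle\KK_+^{2r}\rangle\le C_rN^{2r-1}\langle\min(\KK_+,N)\rangle .
\]
For $1\le p\le2r$ we have
$\KK_+^p\le N^{p-1}\min(\KK_+,N)+N^{p-2r}\KK_+^{2r}$. This proves the first
inequality of the proposition. The second is Proposition~\ref{rate}.

\end{document}
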